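\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\hR}{\widehat R{}}
\newcommand{\Hup}{\dot H{}}
\newcommand{\Hlo}{\mbox{\d{$H$}}{}}
\newcommand{\oH}{\overline H{}}
\newcommand{\uH}{\underline H{}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Resolutivity at the Martin boundary of a fine domain]
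{Resolutivity at the Martin boundary of a fine domain relative to an
arbitrary invariant function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Perron-Wiener-Brelot envelopes of an arbitrary function on the
Martin boundary of a fine domain, relative to an arbitrary invariant function,
and determine the exceptional sets of the method. In the plane we prove a
two-sided logarithmic estimate of the Martin kernel, which answers the planar
case of Fuglede's problem on the Riesz decomposition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A fine domain is a subset of $\RR^n$, $n\ge2$, which is open and connected in
H.\ Cartan's fine topology. Fuglede \cite{F1} showed that such sets carry a
potential theory close to the classical one. Harnack's principle fails,
however, and this affects even the Riesz decomposition. A positive finely
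superharmonic function is the sum of a fine potential and a so-called invariant
function \cite{F3}, \cite{F4}, and the latter may be infinite on a polar set.
Fuglede's problem, as recorded in \cite[Section 1]{EF1}, asks whether every
minimal invariant function is finite, or equivalently whether every invariant
function is a countable sum of positive finely harmonic functions. Gardiner and
Hansen \cite{GH} proved that the answer is no for $n\ge3$. We know of no earlier
answer for $n=2$. In \cite{AEE} this finiteness appears as a hypothesis.

Starting from the Choquet representation obtained in \cite{El}, El Kadiri and
Fuglede \cite{EF1}, \cite{EF2} attached to a fine domain $U$ a Martin boundary
$\Delta$ and a kernel $K$, so that each invariant function $h$ is the integral
of $K$ against a canonical measure $\mu_h$ on $\Delta$. In \cite{EF3} they took
up the Perron-Wiener-Brelot (PWB) method relative to a \emph{finite} invariant
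function $h>0$. Their main result \cite[Theorem 3.13]{EF3} is modelled on
Brelot's resolutivity theorem \cite[1.VIII.8]{Do}. It asserts that a function
$f$ on $\Delta$ is $h$-resolutive if and only if $fK(x,\cdot)$ is
$\mu_h$-integrable for quasievery $x\in U$, and that integrability then holds
for every $x$.

In Sections \ref{sec2} and \ref{sec3} we remove the finiteness assumption on
$h$. By \cite{GH}, this admits functions $h$ which majorize no finely harmonic
function $>0$. For every invariant $h\ne0$ and every $f$, measurable or not, we
show that the infimum of the upper PWB-class is
$$
\frac1{h(x)}\int^*f(Y)K(x,Y)\,d\mu_h(Y)
$$
at every point $x$ with $h(x)<+\infty$. This gives the exact criterion for each
of the three notions of resolutivity in \cite{EF3} (Theorem \ref{main}).

It also shows that \cite[Theorem 3.13]{EF3} needs correction, as Example 2.1 of
that paper already suggests. Integrability quasieverywhere characterizes
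quasiresolutivity. It does not imply resolutivity, and resolutivity does not
imply integrability everywhere. In Section \ref{sec4} we prove that, for $h=1$,
both implications fail in \emph{every} regular fine domain which is not
Euclidean open. We also identify the sets where integrability can fail: they are
exactly the polar relative $G_\delta$ subsets of $U$ which miss its Euclidean
interior (Theorem \ref{exc}).

Section \ref{sec5} treats the plane. There $K(x,\cdot)$ is continuous, and
comparable to $1+\log^+(1/d(x,\cdot))$, where $d$ is the Euclidean distance
extended to the boundary (Theorem \ref{kernel}). Hence there is an explicit test
for finiteness of the PWB solution at a given point. For $f\ge0$ the envelope
formula, multiplied by $h$, holds at every point of $U$, including the
infinities of $h$ (Theorem \ref{plane}). Furthermore, Fuglede's problem has a
positive answer (Corollary \ref{fuglede}). Section \ref{sec6} shows that the
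formula can fail at an infinity of $h$ in each dimension $n\ge3$.

The proofs use the representation theory of \cite{EF1}, \cite{EF2}, but no
result of \cite{EF3}. Numbered references to these three papers follow their
arXiv versions, and our comments on \cite{EF3} concern that version.

\medskip
{\bf Notations}: $\Omega\subset\RR^n$ is a Greenian domain. Its Green kernel $G$
has the singularity $|x-y|^{2-n}$, or $\log(1/|x-y|)$ if $n=2$. Following the
convention under which the Martin boundary is constructed in \cite{EF1}, the fine
domain $U\subset\Omega$ is regular: $E:=\Omega\setminus U$ is non-thin at each of
its points. We write $\cS$ for the cone of positive ($\ge0$) finely superharmonic
functions on $U$, and $\overline\cS=\cS\cup\{+\infty\}$. Invariant functions are
the members of $\cS$ orthogonal to the fine potentials in the specific order. A
hat denotes finely l.s.c.\ regularization, and $\hR_u^A$ is the sweeping of $u$
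on $A\subset U$ relative to $U$. The symbols $\inte$, $\cl$ and $\partial$ refer
to the Euclidean topology of $\Omega$. We abbreviate quasieverywhere to q.e., and
put $0\cdot\infty=0$.

\section{Upper functions relative to an invariant function}\label{sec2}

We first state the known results on which we rely.

\smallskip
(A) (\cite{F1}, \cite{F2}, \cite[Section 2]{EF1}.) Members of $\overline\cS$ are
finely continuous, and are $>0$ unless they vanish identically. A positive finely
hyperharmonic function defined off a polar set extends by fine continuity to a
member of $\overline\cS$. An invariant function is finely harmonic where it is
finite, and harmonic on $\inte U$. Positive finely harmonic functions are
invariant. If an invariant function $k$ is majorized by $u\in\cS$, then $u=k+s$
with $s\in\cS$. The Green kernel of $U$,
$$G_U(\cdot,y)=G(\cdot,y)-G\eps_y^E,$$
is symmetric, $>0$, and infinite only on the diagonal; here $\eps_y^E$ is the
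Dirac measure at $y$ swept on $E$. One has
$\hR_u^A(x)=\int_Uu\,d\eps_x^{A\cup E}$, and $\hR^A_{G_U(\cdot,y)}(x)$ is
symmetric in $x,y$.

\smallskip
(B) (\cite[Sections 2, 3]{EF1}.) The cone $\cS$ has a metrizable `natural'
topology, with a compact base $\{\Phi=1\}$, where $\Phi$ is continuous and
linear. If $u_j\to u$ naturally then $u=\sup_k\widehat{\inf}_{j\ge k}u_j$. In
particular,
\begin{equation}\label{liminf}
u\le\liminf_ju_j\quad\text{on $U$, with equality q.e.}
\end{equation}
A point $y\in U$ is identified with $G_U(\cdot,y)/\Phi(G_U(\cdot,y))$. The
closure of $U$ in the base is denoted by $\overline U$, and
$\Delta=\overline U\setminus U$. We write $K_Y=K(\cdot,Y)$ for
$Y\in\overline U$ viewed as a function on $U$. For fixed $x$ the function
$K(x,\cdot)$ is l.s.c.\ and $>0$ on $\overline U$, so it has a positive minimum.
Naturally open subsets of $U$ are finely open.

\smallskip
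(C) (\cite[Sections 2, 3]{EF1}.) For a finite measure $\mu$ on $\overline U$ the
function $K\mu=\int K_Y\,d\mu(Y)$ belongs to $\cS$, and
$\hR^A_{K\mu}=\int\hR^A_{K_Y}\,d\mu(Y)$ for $A\subset U$. Let
$\Delta_1\subset\Delta$ be the Borel set of minimal invariant functions in the
base. Every $u\in\cS$ equals $K\mu_u$ for a unique finite measure $\mu_u$ carried
by $U\cup\Delta_1$. The function $u$ is invariant, resp.\ a fine potential, if
and only if $\mu_u$ is carried by $\Delta_1$, resp.\ by $U$.

\smallskip
(D) (\cite[Section 4]{EF1}, \cite[Section 3]{EF2}.) A set $A\subset U$ is
minimally thin at $Y\in\Delta_1$ if $\hR^A_{K_Y}\ne K_Y$, and then $\hR^A_{K_Y}$
is a fine potential. The complements of these sets form a proper filter, which
defines minimal-fine (mf) limits at $Y$. It contains $W\cap U$ for every natural
neighborhood $W$ of $Y$. The Fatou-Na{\"\i}m-Doob theorem
\cite[Theorem 4.5]{EF1} states that, for $v\in\cS$ and invariant $h\ne0$, the
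quotient $v/h$ has the mf-limit $d\mu_v/d\mu_h$ at $\mu_h$-almost every point of
$\Delta_1$. The derivative is that of the absolutely continuous part of $\mu_v$.

\smallskip
(E) (\cite[Lemma 2.1 and Theorem 2.3]{EF2}.) There is a cover of $U$ by finely
open sets $V_1,V_2,\dots$, relatively compact in $U$ for the natural topology,
with the following property. If a nonvoid lower directed family
$\mathcal F\subset\cS$ is stable under all the maps
$u\mapsto\hR_u^{U\setminus V_k}$, then $\widehat{\inf}\,\mathcal F$ is invariant,
and it equals $\inf\mathcal F$ wherever the latter is finite.

\smallskip
Let $L_k\subset U$ be the natural closure of $V_1\cup\dots\cup V_k$, and let $p$
be a fine potential. Apply (E) to the family of all $u\in\cS$ which majorize some
$\hR_p^{U\setminus L_k}$. An invariant minorant of $p$ is $0$, so
\begin{equation}\label{exh}
\hR_p^{U\setminus L_k}(x)\searrow0\qquad\text{whenever }p(x)<+\infty.
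\end{equation}

From now on $h\ne0$ is an arbitrary invariant function, and
$U_h=\{h<+\infty\}$. This set is finely open and $U\setminus U_h$ is polar. For
$x\in U$ define a measure by
$$dm_x(Y)=K(x,Y)\,d\mu_h(Y).$$
It has total mass $h(x)$, and the same null sets as $\mu_h$.

\begin{definition}
For $g:\Delta\to[0,+\infty]$ let $\cV_g$ be the set of all $v\in\overline\cS$
such that
$$\liminf_{y\to Y,\ y\in U_h}\frac{v(y)}{h(y)}\ge g(Y)
\quad\text{for every }Y\in\Delta,$$
in the natural topology. We put $S_g^h=\inf\cV_g$, a function on all of $U$.
\end{definition}

As usual, $\int^*g\,dm_x$ is the infimum of the integrals of the Borel majorants
of $g$.

\begin{lemma}\label{lower}
Let $g:\Delta\to[0,+\infty]$ and $v\in\overline\cS$. If the minimal-fine upper
limit of $v/h$ is $\ge g$ at $\mu_h$-almost every point, then
$v(x)\ge\int^*g\,dm_x$ for every $x\in U$. In particular,
$S_g^h(x)\ge\int^*g\,dm_x$.
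\end{lemma}

\begin{proof}
We may suppose that $v\in\cS$. By (D), $g\le\phi:=d\mu_v/d\mu_h$ almost
everywhere. Hence $\int^*g\,dm_x\le K(\phi\mu_h)(x)\le K\mu_v(x)=v(x)$. Members
of $\cV_g$ satisfy the hypothesis, again by (D).
\end{proof}

For $x\in U$ let $\Lambda_x$ be the union of all open sets $W\subset\overline U$
with $\hR_h^{W\cap U}(x)<+\infty$. Clearly $\Lambda_x=\overline U$ if $x\in U_h$.
By (D), $\hR^{W\cap U}_{K_Y}=K_Y$ for $Y\in W\cap\Delta_1$, and so by (C)
\begin{equation}\label{locfin}
m_x(W)\le\hR_h^{W\cap U}(x)\qquad\text{for open }W\subset\overline U.
\end{equation}
Thus $m_x$ is locally finite, and hence outer regular, on the locally compact
space $\Lambda_x$, which has a countable base.

\begin{lemma}\label{open}
Let $x\in U$ and $\eps>0$, and let $O\subset\Lambda_x$ be open. There is
$v\in\cV_{1_{O\cap\Delta}}$ with $v(x)\le m_x(O)+\eps$.
\end{lemma}

\begin{proof}
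Write $h=h_1+h_2$, where $h_1=K(1_O\mu_h)$ and
$h_2=K(1_{\overline U\setminus O}\mu_h)$. Cover $O$ by open sets $W_1,W_2,\dots$
with closures in $O$ and with $\hR_h^{W_i\cap U}(x)<+\infty$. Put
$A_{ik}=(W_i\cap U)\setminus L_k$, a finely open set.

Fix $i$. For $Y\in\Delta_1\setminus O$ the function
$p_Y=\hR_{K_Y}^{W_i\cap U}$ is a fine potential, by (D). It equals $K_Y$ on
$W_i\cap U$, so
$$\hR_{K_Y}^{A_{ik}}\le\hR_{p_Y}^{U\setminus L_k}\le p_Y.$$
Moreover $\int_{\Delta_1\setminus O}p_Y(x)\,d\mu_h(Y)\le\hR_h^{W_i\cap U}(x)<+\infty$.
By (C), \eqref{exh} and dominated convergence, $\hR_{h_2}^{A_{ik}}(x)\to0$ as
$k\to\infty$. Choose $k=k(i)$ so that this value is less than $2^{-i}\eps$, and
put
$$v=h_1+\sum_i\hR_{h_2}^{A_{i,k(i)}}.$$
Then $v(x)\le m_x(O)+\eps$. Also $v\ge h$ on the trace on $U$ of the open set
$\bigcup_i(W_i\setminus L_{k(i)})$, and this open set contains $O\cap\Delta$.
\end{proof}

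\begin{prop}\label{point}
For a point $x\in U$ the following are equivalent:

{\rm(i)} $S_g^h(x)=\int^*g\,dm_x$ for every $g:\Delta\to[0,+\infty]$.

{\rm(ii)} Every $Y\in\Delta$ with $m_x(\{Y\})<+\infty$ belongs to $\Lambda_x$.

\noindent In particular, {\rm(i)} holds whenever $h(x)<+\infty$.
\end{prop}

\begin{proof}
Assume (i), and let $m_x(\{Y\})<+\infty$. There is $v\in\cV_{1_{\{Y\}}}$ with
$v(x)<+\infty$. For some open $W\ni Y$ we have $2v\ge h$ on $W\cap U_h$, and hence
on $W\cap U$ by fine continuity. Thus $\hR_h^{W\cap U}(x)\le2v(x)$, and
$Y\in\Lambda_x$.

Assume (ii). By Lemma \ref{lower} it suffices to prove
$S_g^h(x)\le\int^*g\,dm_x$ when the right side is finite. In that case $g=0$ off
$\Lambda_x$, by (ii). Let $\phi\ge g$ be a Borel function with finite integral,
vanishing off $\Lambda_x$. Write $\phi=\sum_ic_i1_{A_i}$ with $0<c_i<+\infty$ and
Borel sets $A_i\subset\Lambda_x$. Outer regularity and Lemma \ref{open} give
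$v_i\in\cV_{1_{A_i}}$ with $c_iv_i(x)\le c_im_x(A_i)+2^{-i}\eps$. Then
$v=\sum_ic_iv_i$ belongs to $\cV_g$, and $v(x)\le\int\phi\,dm_x+\eps$.
\end{proof}

For any numerical function $f$ on $\Delta$ let $f^*$ be a Borel majorant of $f$
which is $\mu_h$-a.e.\ below every other Borel majorant, and put $f_*=-(-f)^*$.

\begin{cor}\label{reg}
For every $g:\Delta\to[0,+\infty]$ we have
$\widehat{S_g^h}(x)=\int^*g\,dm_x$ at every $x\in U$.
\end{cor}

\begin{proof}
The right side is $K(g^*\mu_h)(x)$. Both sides therefore belong to
$\overline\cS$, and they agree q.e.\ by Proposition \ref{point}.
\end{proof}

\section{The resolutivity theorem}\label{sec3}

We use the definitions of \cite{EF3}, with $U_h$ in place of $U$. Let
$f:\Delta\to\overline\RR$. The upper class $\overline{\mathcal U}{}_f^h$ consists
of the lower bounded functions $u$ on $U_h$ such that $uh$ is finely
hyperharmonic and
\begin{equation}\label{bc}
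\liminf_{y\to Y,\ y\in U_h}u(y)\ge f(Y)\quad\text{for every }Y\in\Delta.
\end{equation}
The four envelopes of $f$ are the following functions on $U_h$:
$$
\Hup_f^h=\inf\overline{\mathcal U}{}_f^h,\qquad
\oH_f^h=\widehat{\Hup_f^h},\qquad
\Hlo_f^h=-\Hup_{-f}^h,\qquad \uH_f^h=-\oH_{-f}^h.
$$

\begin{definition}
The function $f$ is \emph{$h$-quasiresolutive} if $\oH_f^h$ and $\uH_f^h$ are
finite and equal q.e. It is \emph{$h$-resolutive} if they are equal on all of
$U_h$ and are not identically $+\infty$ or $-\infty$. It is
\emph{$h$-dot-resolutive} if the latter condition holds for $\Hup_f^h$ and
$\Hlo_f^h$.
\end{definition}

For $x\in U_h$ let $\omega_x=m_x/h(x)$, a probability measure. The upper integral
$\int^*f\,d\omega_x$ is the infimum of the integrals of the lower bounded Borel
majorants of $f$, and $\int_*f\,d\omega_x=-\int^*(-f)\,d\omega_x$. For
$f\in L^1(\mu_h)$ put
$$
N_f=\Bigl\{x\in U_h:\int f^+d\omega_x=\int f^-d\omega_x=+\infty\Bigr\}.
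$$
By (C) this set is polar, and $H_f^h(x):=\int f\,d\omega_x\in\overline\RR$ is
defined and finely continuous on the finely open set $U_h\setminus N_f$.

\begin{theorem}\label{main}
Let $h\ne0$ be invariant, and let $f:\Delta\to\overline\RR$ be arbitrary.

{\rm(a)} At every $x\in U_h$,
$$\Hup_f^h(x)=\int^*f\,d\omega_x,\qquad\Hlo_f^h(x)=\int_*f\,d\omega_x.$$
The envelopes do not change if \eqref{bc} is replaced by the weaker condition
that the minimal-fine upper limit of $u$ be $\ge f$ $\mu_h$-almost everywhere, or
by any intermediate condition.

{\rm(b)} The following are equivalent:
\begin{itemize}
\item[(i)] $f$ is $h$-quasiresolutive;
\item[(ii)] $f\in L^1(\mu_h)$;
\item[(iii)] $fK(x,\cdot)$ is $\mu_h$-integrable for quasievery $x\in U$;
\item[(iv)] $\Hup_f^h$ and $\Hlo_f^h$ are finite and equal at one point of $U_h$.
\end{itemize}

{\rm(c)} Let $f\in L^1(\mu_h)$. On $U_h\setminus N_f$ all four envelopes equal
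$H_f^h$. At $x\in N_f$ we have $\Hup_f^h(x)=+\infty$ and $\Hlo_f^h(x)=-\infty$,
while $\oH_f^h(x)$ and $\uH_f^h(x)$ are, respectively, the fine lower and upper
limits of $H_f^h$ at $x$.

{\rm(d)} $f$ is $h$-dot-resolutive if and only if $f\in L^1(\mu_h)$ and
$N_f=\varnothing$. It is $h$-resolutive if and only if $f\in L^1(\mu_h)$ and
$H_f^h$ has a fine limit in $\overline\RR$ at each point of $N_f$.
\end{theorem}

\begin{proof}
(a) By (A), the members of $\overline{\mathcal U}{}_f^h$ are exactly the functions
$v/h-c$ with $c\ge0$ and $v\in\cV_{(f+c)^+}$. Proposition \ref{point} gives
$$
\Hup_f^h(x)=\inf_{c\ge0}\Bigl(\int^*(f+c)^+d\omega_x-c\Bigr)
=\inf_{c\ge0}\int^*f\vee(-c)\,d\omega_x=\int^*f\,d\omega_x.
$$
Weakening \eqref{bc} as stated enlarges the upper class. By Lemma \ref{lower} the
new members still majorize the upper integral. For $\Hlo_f^h$ replace $f$ by
$-f$.

(c) Off $N_f$ the upper and lower integrals both equal $H_f^h$. This function is
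finely continuous on a finely open set, so regularization does not change it. On
$N_f$ the upper integral is $+\infty$ and the lower one is $-\infty$. These values
do not contribute to the fine lower limit of $\Hup_f^h$, resp.\ the fine upper
limit of $\Hlo_f^h$, and the assertion follows.

(b) and (d). Condition (ii) implies (iii) by (C), and then (i) by (c). Condition
(iii) implies (iv) by (a). If (iv) holds at $x$, then $f\in L^1(\omega_x)$ by (a).
Since $K(x,\cdot)$ has a positive minimum, (ii) follows.

It remains to show that each of the three kinds of resolutivity implies (ii);
then (d) follows from (c). If $(f^*)^+\notin L^1(\mu_h)$, then
$\int^*f\,d\omega_x=+\infty$ for all $x\in U_h$, again because $K(x,\cdot)$ has a
positive minimum. Thus $\Hup_f^h\equiv\oH_f^h\equiv+\infty$, which all three
definitions exclude. In the same way $(f_*)^-\in L^1(\mu_h)$. As $f_*\le f^*$,
both $f_*$ and $f^*$ are integrable. Off a finely closed polar set we now have
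$$\oH_f^h(x)=\Hup_f^h(x)=\int f^*d\omega_x,\qquad
\uH_f^h(x)=\Hlo_f^h(x)=\int f_*\,d\omega_x,$$
with finite values. Equality at one such point forces $f^*=f_*$ almost
everywhere, and so $f\in L^1(\mu_h)$.
\end{proof}

\begin{remark}
For finite $h$ and lower bounded measurable $f$, the first formula in (a) is
\cite[Proposition 4.7]{EF3}. For finite $h$, the measurability of quasiresolutive
functions and the passage to the minimal-fine topology are also treated there.
\end{remark}

\section{The exceptional set}\label{sec4}

For $f\in L^1(\mu_h)$ put
$$P_f=\Bigl\{x\in U:\int|f(Y)|K(x,Y)\,d\mu_h(Y)=+\infty\Bigr\}.$$
By Theorem \ref{main}, the PWB method gives a finite solution at $x\in U_h$
exactly when $x\notin P_f$.

We use Choquet's theorem \cite{Ch} in the form of \cite[Theorem 1.3]{HN}: if
$P'\subset\Omega$ is a polar $G_\delta$ set, there is a finite measure $\lambda$,
carried by a countable subset of $P'$, such that $\{G\lambda=+\infty\}=P'$.

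We also need the following observation. Since $U$ is regular, every ball
$B(z,\delta)$ with $z\in\cl E$ meets the Borel set $E$ in a non-polar set. Hence
there is a probability measure $\sigma$ with compact support in
$E\cap B(z,\delta)$ and with bounded potential. The function $G\sigma$ is harmonic
on an open set containing $U$. By (A) and the uniqueness in (C),
\begin{equation}\label{sigma}
G\sigma=K(\phi\mu_1)\quad\text{on $U$, for some bounded Borel function }\phi\ge0.
\end{equation}
Here $\mu_1$ represents the constant function $1$.

\begin{theorem}\label{exc}
For every invariant $h\ne0$ and every $f\in L^1(\mu_h)$, the set $P_f$ is polar,
is a $G_\delta$ in the relative Euclidean topology of $U$, and does not meet
$\inte U$. Conversely, for $h=1$ every subset of $U$ with these three properties
equals $P_f$ for some $1$-resolutive function $f\ge0$.
\end{theorem}

\begin{proof}
The function $u=K(|f|\mu_h)$ is invariant, so it is finite q.e.\ and harmonic on
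$\inte U$. By fine continuity, $P_f$ is the set of points of $U$ at which none of
the sets $\{u>k\}$, $k=1,2,\dots$, is thin. The points where a given set is
non-thin form a $G_\delta$. This proves the first assertion.

Let $P\ne\varnothing$ have the three properties. Then $P\subset\cl E$, and so
$P=P'\cap U$ for some polar $G_\delta$ set $P'\subset\cl E$. Write
$P'=\bigcap_iO_i$ with decreasing open sets $O_i$. Let $\Omega_i$ be increasing
compact sets with union $\Omega$. Write the measure from Choquet's theorem as
$\lambda=\sum_ia_i\eps_{z_i}$, with $a_i>0$ and $z_i\in P'$. By splitting the
masses we arrange that each $z_i$ occurs infinitely often. Then
\begin{equation}\label{div}
\sum_i\bigl(a_iG(x,z_i)\bigr)\wedge1=+\infty\qquad\text{for }x\in P'.
\end{equation}
Indeed, if $x$ is one of the $z_i$, infinitely many terms equal $1$. Otherwise the
numbers $a_iG(x,z_i)$ are finite and have an infinite sum.

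The function $(a_iG)\wedge1$ is continuous on $\Omega\times\Omega$, and $G$ is
finite and continuous off the diagonal. We may therefore choose $\sigma_i$ as in
\eqref{sigma}, supported so close to $z_i$ that
\begin{align*}
a_iG\sigma_i&\ge\bigl(a_iG(\cdot,z_i)\bigr)\wedge1-2^{-i}&&\text{on }\Omega_i,\\
a_iG\sigma_i&\le a_iG(\cdot,z_i)+2^{-i}&&\text{on }\Omega_i\setminus O_i.
\end{align*}
Put $u=\sum_ia_iG\sigma_i$. By \eqref{div}, $u=+\infty$ on $P'$. If $x\notin P'$,
then $x\in\Omega_i\setminus O_i$ for large $i$, and $G\lambda(x)<+\infty$. Since
each term of the series is bounded, $u(x)<+\infty$.

By \eqref{sigma}, $u=K(f\mu_1)$ on $U$ for a Borel function $f\ge0$. As $u$ is
finite somewhere in $U$, we have $f\in L^1(\mu_1)$. Thus $P_f=P$. Finally
$N_f=\varnothing$, so $f$ is $1$-resolutive by Theorem \ref{main}.
\end{proof}

\begin{prop}\label{osc}
For each $z\in U\setminus\inte U$ there is $f\in L^1(\mu_1)$ with
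$\oH_f^1(z)=-\infty$ and $\uH_f^1(z)=+\infty$.
\end{prop}

\begin{proof}
Fix $r_0$ with $\overline B(z,r_0)\subset\Omega$. We construct functions $g_j$ and
radii $r_j$ inductively. Given $r_{j-1}$, choose $\sigma_j$ as in \eqref{sigma},
supported so close to $z$ that
$$g_j:=3^jG\sigma_j/G\sigma_j(z)\le2^{-j}\quad\text{off }B(z,r_{j-1}).$$
The function $s_j=\sum_{i\le j}(-1)^ig_i$ is continuous at $z$, and
$(-1)^js_j(z)\ge3^j/2$. Choose $r_j<r_{j-1}/2$ with $|s_j-s_j(z)|\le1$ on
$\overline B(z,r_j)$.

The series $\sum_jg_j$ converges off $z$. Write $g_j=K(\phi_j\mu_1)$ with
$\phi_j\ge0$. Then $\sum_j\phi_j\in L^1(\mu_1)$. Put $f=\sum_j(-1)^j\phi_j$ where
this series converges, and $f=0$ elsewhere. On $U\setminus\{z\}$ all four
envelopes of $f$ equal $s=\sum_j(-1)^jg_j$, and
$$(-1)^js\ge3^j/2-2\quad\text{on }\partial B(z,r_j).$$
A union of infinitely many of these spheres is non-thin at $z$, and remains so
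after removal of $E$. Hence $s$ has fine lower limit $-\infty$ and fine upper
limit $+\infty$ at $z$.
\end{proof}

\begin{cor}\label{euclid}
The following are equivalent:

{\rm(i)} $U$ is Euclidean open.

{\rm(ii)} Every $1$-quasiresolutive function is $1$-resolutive.

{\rm(iii)} If $f$ is $1$-resolutive, then $fK(x,\cdot)$ is $\mu_1$-integrable for
every $x\in U$.
\end{cor}

\begin{proof}
If (i) holds, then $N_f\subset P_f=\varnothing$ for all $f\in L^1(\mu_1)$, and
Theorem \ref{main} gives (ii) and (iii). If $z\in U\setminus\inte U$, then
Proposition \ref{osc} contradicts (ii), and Theorem \ref{exc} with $P=\{z\}$
contradicts (iii).
\end{proof}

\section{Fine domains in the plane}\label{sec5}

In this section $n=2$. Our tool is the classical fact that a fine neighborhood of
a point contains small circles around that point. Its use at irregular boundary
points of Euclidean plane domains goes back to Brelot, cf.\ \cite{Br}. We need it
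in the following form.

\begin{lemma}\label{circles}
Let $F$ be a fine neighborhood of $x$. For every sufficiently small $\rho>0$ there
is $r\in\,]\rho,2\rho[$ with $\partial B(x,r)\subset F$.
\end{lemma}

\begin{proof}
Take $x=0$. We may suppose that $0$ is a limit point of $\RR^2\setminus F$. This
set is thin at $0$, so there is a finite measure $\nu$ of compact support whose
logarithmic potential $p$ is finite at $0$ and tends to $+\infty$ at $0$ along
$\RR^2\setminus F$ \cite[Section 7.2]{AG}. Put
$$q(r)=\int\log\frac1{|r-|w||}\,d\nu(w),$$
so that $q(|z|)\ge p(z)$. The integral $\int_1^2\log(s/|t-s|)\,dt$ has an upper
bound $C$ for $s>0$. By scaling, the mean of $q$ over $]\rho,2\rho[$ is at most
$p(0)+C\|\nu\|$. For small $\rho$ it is therefore impossible that all circles with
radii in this interval meet $\RR^2\setminus F$.
\end{proof}

\begin{lemma}\label{dom}
Let $D\subset\Omega$ be open, $a\in U\setminus\cl D$, and $u\in\cS$. If
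$G_U(\cdot,a)\le u$ on $U\cap\partial D$, then $G_U(\cdot,a)\le u$ on $U\cap D$.
\end{lemma}

\begin{proof}
Let $v$ equal $u\wedge G_U(\cdot,a)$ on $U\cap D$ and $G_U(\cdot,a)$ on
$U\setminus D$. By the pasting lemma \cite[Lemma 10.1]{F1}, $v\in\cS$. Sweeping on
a fine neighborhood of $a$ leaves $G_U(\cdot,a)$ unchanged, and $v=G_U(\cdot,a)$
on such a neighborhood. Hence $v\ge G_U(\cdot,a)$ on $U$.
\end{proof}

\begin{prop}\label{harnack}
Let $x\in U$.

{\rm(a)} For $a\in U$ and $r>0$ there are $\delta\in\,]0,r[$ and $C<+\infty$ such
that
$$G_U(z,y)\le C\,G_U(a,y)\quad\text{for }z\in U\cap B(x,\delta),\
y\in U\setminus B(x,r).$$

{\rm(b)} Let $a,b\in U\setminus\{x\}$. As $y\to x$ in the \emph{Euclidean}
topology, with $y\in U\setminus\{x\}$,
$$
\frac{G_U(b,y)}{G_U(a,y)}\to\frac{G_U(b,x)}{G_U(a,x)},\qquad
\frac{G_U(x,y)}{G_U(a,y)\log(1/|y-x|)}\to\frac1{G_U(a,x)}.
$$
\end{prop}

\begin{proof}
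(a) By Lemma \ref{circles} there is $s<r$ such that
$\overline B(x,s)\subset\Omega$, the circle $\partial B(x,s)$ lies in $U$, and
$G_U(a,\cdot)\ge c>0$ on this circle. There we also have
$G_U(z,\cdot)\le G(z,\cdot)\le M$, uniformly for $z\in U\cap B(x,s/2)$. Apply Lemma
\ref{dom} with $D=\Omega\setminus\overline B(x,s)$, the pole $z$, and
$u=(M/c)G_U(a,\cdot)$.

(b) Both relations hold as fine limits. For the first this is fine continuity. For
the second we use in addition that $G\eps_x^E/G(\cdot,x)$ has the fine limit
$\eps_x^E(\{x\})=0$ at $x$ \cite[1.XI.4]{Do}.

Let $\eps>0$. By Lemma \ref{circles}, the first quotient is within $\eps$ of its
fine limit on a small circle around $x$ which lies in $U$ and does not enclose or
contain $a$ or $b$. Apply Lemma \ref{dom} to the enclosed disc, once with the pole
$a$ and once with the pole $b$. This extends the two bounds to all points of $U$
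in the disc.

For the second quotient let $\rho=|y-x|$ be small. Lemma \ref{circles} gives two
circles in $U$, with radii in $]\rho/2,\rho[$ and $]\rho,2\rho[$, on which that
quotient is within $\eps$ of its fine limit. On these circles
$\log(1/|\cdot-x|)$ differs from $\log(1/\rho)$ by at most $\log2$. Hence
$G_U(x,\cdot)/(G_U(a,\cdot)\log(1/\rho))$ is within $2\eps$ of $1/G_U(a,x)$ on both
circles, if $\rho$ is small enough. Apply Lemma \ref{dom} to the annulus between
them, with the poles $x$ and $a$. The same bounds then hold at $y$.
\end{proof}

For $x\in U$ and $Y\in\overline U$ define
$$
d(x,Y)=\liminf_{y\to Y,\ y\in U}|y-x|,\qquad
\ell(x,Y)=1+\log^+\frac1{d(x,Y)},
$$
where $y\to Y$ in the natural topology.

\begin{theorem}\label{kernel}
Let $n=2$.

{\rm(a)} The natural topology of $U$ is the Euclidean topology. In particular,
$d(x,y)=|x-y|$ for $y\in U$. Moreover $d(x,Y)>0$ for all
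$Y\in\overline U\setminus\{x\}$.

{\rm(b)} For each $x\in U$ the function $K(x,\cdot):\overline U\to\,]0,+\infty]$ is
continuous, and there is a constant $C_x$ such that
$$C_x^{-1}\ell(x,Y)\le K(x,Y)\le C_x\,\ell(x,Y)\quad\text{for all }Y\in\overline U.$$

{\rm(c)} For every $Y\in\Delta$ the function $K_Y$ is finite and finely harmonic on
$U$.
\end{theorem}

\begin{proof}
Fix $x\in U$.

\emph{Step 1.} Let $y_j\in U\setminus\{x\}$ and $|y_j-x|\to0$. We claim that
$y_j\to x$ naturally. By compactness we may suppose that $y_j\to Y\in\overline U$.
By \eqref{liminf}, after passing to a subsequence, $K(a,y_j)$ has a finite limit
$t$ for some $a\ne x$. Proposition \ref{harnack} (b) gives
$K(b,y_j)\to t\,G_U(b,x)/G_U(a,x)$ for every $b\ne x$. By \eqref{liminf}, $K_Y$ is
a multiple of $G_U(\cdot,x)$ q.e., and hence everywhere. Thus $Y=x$. It follows
that $d(x,Y)>0$ for every $Y\ne x$.

\emph{Step 2.} Put $l(y)=1+\log^+(1/|y-x|)$. We show that $K(x,y)/l(y)$ lies
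between two positive constants for $y\in U\setminus\{x\}$. Every $K(a,\cdot)$,
$a\in U$, has a positive minimum. The lower bound follows from this, directly away
from $x$, and by Proposition \ref{harnack} (b) near $x$.

By the two parts of Proposition \ref{harnack}, for each $a\in U\setminus\{x\}$
there is $C$ with
$$K(x,y)\le C\,l(y)K(a,y)\quad\text{for all }y\in U\setminus\{x\}.$$
If $K(x,y_j)/l(y_j)\to+\infty$, then $K(a,y_j)\to+\infty$ for every $a\ne x$. This
contradicts \eqref{liminf}, applied to a naturally convergent subsequence. The upper
bound follows.

\emph{Step 3.} If $y_j\in U$ and $y_j\to x$ naturally, then $K(x,y_j)\to+\infty$ by
lower semicontinuity. By Step 2, $|y_j-x|\to0$. This completes the proof of (a).

\emph{Step 4.} Let $y_j\in U$ converge naturally to $Y\ne x$. We show that
$K(x,y_j)\to K(x,Y)$. By Step 1 we may suppose that $|y_j-x|\ge r>0$. By Step 2 and
Proposition \ref{harnack} (a) with $a=x$, the functions $K_{y_j}$ are uniformly
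bounded on $U\cap B(x,\delta)$ for some $\delta<r$, where
$B(x,\delta)\subset\Omega$. Extend them by $0$ on $E$. Since $U$ is regular, the
extension $k_j$ is a positive multiple of $G(\cdot,y_j)-G\eps_{y_j}^E$. It is
therefore subharmonic on $B(x,\delta)$.

By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, each
subsequence has a further subsequence which converges in $L^1_{\rm loc}$ and
Lebesgue a.e.\ to a subharmonic function $k$, with $\limsup_jk_j(x)\le k(x)$. By
\eqref{liminf}, $k=K_Y$ a.e.\ on $U\cap B(x,\delta)$. Both functions are finely
continuous, and nonvoid finely open sets have positive measure, so they agree on all
of $U\cap B(x,\delta)$. Together with \eqref{liminf} this proves
$K(x,y_j)\to K(x,Y)$.

Thus $K(x,y)\to K(x,Y)$ as $y\to Y$ within $U$, for every $Y\in\overline U$; the case
$Y=x$ was noted in Step 3. As $U$ is dense, $K(x,\cdot)$ is continuous on
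$\overline U$. The estimate in (b) follows from Step 2, on letting $y\to Y$ along a
sequence which realizes $d(x,Y)$.

Finally, let $Y\in\Delta$. By Step 4, $K_Y$ agrees near each point of $U$ with a
bounded subharmonic function. Being also finely superharmonic, it is finely harmonic.
\end{proof}

Step 4 is close to the convergence theorem of Aslimani and El Kadiri
\cite[Th\'eor\`eme 2.2]{AE} for uniformly bounded finely harmonic functions. What is
special to the plane is the uniform bound itself.

\begin{theorem}\label{plane}
Let $n=2$, and let $h\ne0$ be invariant.

{\rm(a)} For every $g:\Delta\to[0,+\infty]$ and every $x\in U$, whether or not
$h(x)$ is finite,
$$S_g^h(x)=\int^*g(Y)K(x,Y)\,d\mu_h(Y).$$

{\rm(b)} Let $f:\Delta\to\overline\RR$ and $x\in U_h$. Then $\Hup_f^h(x)$ and
$\Hlo_f^h(x)$ are finite and equal if and only if $f$ is $\mu_h$-measurable and
$$\int|f(Y)|\Bigl(1+\log^+\frac1{d(x,Y)}\Bigr)d\mu_h(Y)<+\infty.$$
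\end{theorem}

\begin{proof}
(a) By Proposition \ref{point} it suffices to show that $\Delta\subset\Lambda_x$.
Let $Y\in\Delta$. Since $d(x,Y)>0$, there is an open $W\ni Y$ such that
$A=W\cap U$ misses a disc around $x$. Choose $a\in U_h$. By Proposition
\ref{harnack} (a), $G_U(\cdot,x)\le CG_U(\cdot,a)$ on $A$. Hence
$$\hR^A_{G_U(\cdot,y)}(x)=\hR^A_{G_U(\cdot,x)}(y)\le C\,G_U(a,y)\quad\text{for all }y\in U.$$
By (C), $\hR_p^A(x)\le Cp(a)$ for every fine potential $p$. Take
$p=h\wedge jG_U(\cdot,a)$ and let $j\to\infty$. We obtain
$\hR_h^A(x)\le Ch(a)<+\infty$.

(b) Combine Theorem \ref{main} (a) with Theorem \ref{kernel} (b).
\end{proof}

We can now answer Fuglede's problem in the plane. No regularity is needed here.

\begin{cor}\label{fuglede}
Let $U_0$ be any fine domain in a Greenian domain $\Omega\subset\RR^2$. Every
invariant function on $U_0$ is the sum of a sequence of positive finely harmonic
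functions, and every minimal invariant function is finite. A positive finely
superharmonic function on $U_0$ whose only positive finely harmonic minorant is $0$
is a fine potential.
\end{cor}

\begin{proof}
Let $U$ be the regular fine domain obtained by adding to $U_0$ the polar set of points
of $\Omega\setminus U_0$ at which $\Omega\setminus U_0$ is thin. An invariant function
$u$ on $U_0$ extends to a function $K\mu\in\cS$. Choose compact sets
$\varnothing=M_0\subset M_1\subset\cdots$ in $\overline U\setminus U_0$ whose union
$M$ has the largest possible $\mu$-measure.

The restriction $\mu'$ of $\mu$ to $\overline U\setminus M$ vanishes on every compact
subset of $\overline U\setminus U_0$. So it is carried by $U$, and $U\setminus U_0$
has inner $\mu'$-measure $0$. By Theorem \ref{kernel} (a) the natural and the
Euclidean Borel sets of $U$ coincide. Thus $K\mu'$ is the Green potential of a Borel
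measure on $U_0$, and hence a fine potential on $U_0$ \cite{F3}, \cite{F4}. As it is a
specific minorant of $u$, it vanishes.

Consequently $u=\sum_ju_j$, where $u_j=K(1_{M_j\setminus M_{j-1}}\mu)$. Each $u_j$ is
a specific minorant of $u$, so it is invariant on $U_0$. It is finite at every
$x\in U_0$, because $K(x,\cdot)$ is finite and continuous on $M_j$. Hence $u_j$ is
finely harmonic on $U_0$. If $u$ is minimal, it is a multiple of some $u_j$. The last
assertion follows from the Riesz decomposition.
\end{proof}

\section{A counterexample in higher dimensions}\label{sec6}

For $n\ge3$, parts (b) and (c) of Theorem \ref{kernel} and Corollary \ref{fuglede}
have no analogue, by \cite{GH}. We show that Theorem \ref{plane} (a) fails as well.
Thus the regularization in Corollary \ref{reg} cannot be omitted. The construction
does not use \cite{GH}.

\begin{theorem}\label{counter}
For each $n\ge3$ there are a regular fine domain $U\subset\RR^n$, an invariant
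function $h$, and points $a\in U$, $Y\in\Delta$, such that $\mu_h(\{Y\})=0$ but
$S^h_{1_{\{Y\}}}(a)=+\infty$.
\end{theorem}

\begin{proof}
We remove from $\Omega=\RR^n$ the walls of a sequence of thin dumbbells, each open at
both ends. Let $X_t$ be Brownian motion, with hitting times $\tau_A$. A prime denotes
reflection in the hyperplane $\Pi=\{y_1=0\}$. Constants $C$ depend only on $n$.

\emph{The domain.} Put $a=e_1$, $b=3e_2$, $I=[a',a]$, and $w_j=a+2^{-j}e_2$ for
$j\ge1$. For $0<2\eps_j<r_j<2^{-j}/10$ let $\beta_j=\overline B(w_j,r_j)$, and let
$T_j$ be the closed $\eps_j$-neighborhood of the segment $[w_j',w_j]$. The dumbbells
$Z_j=\beta_j\cup T_j\cup\beta_j'$ are disjoint. Since segments are polar, we can choose
first $r_j$ and then $\eps_j$ so small that
\begin{equation}\label{small}
\sum_j\PP^y(\tau_{Z_j}<\infty)\le\eta\quad(y\in I),\qquad
\PP^a(\tau_{T_j}<\infty)\le r_j^{n-2},
\end{equation}
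where $\eta=2^{-n-1}3^{-2n}$. Let $\Gamma_j=\{\xi\in\partial\beta_j:\xi_1>1\}$. Let
$D_j$ and $A_j$ be the closed balls with center $2^{-j}e_2$ and radii $\eps_j/4$ and
$\eps_j/2$, respectively, and let $Q=\overline B(-e_2/2,1/2)$. Define
$$
E=Q\cup\bigcup_j\Bigl(D_j\cup\bigl(\partial Z_j\setminus(\Gamma_j\cup\Gamma_j')\bigr)\Bigr),
\qquad U=\RR^n\setminus E.
$$
Then $\cl E=E\cup I$. The set $E$ is non-thin at each of its points, and by
\eqref{small} it is thin at each point of $I\setminus\{0\}$. The set
$\inte U=U\setminus I$ is connected and $I$ is polar. Hence $U$ is a regular fine
domain. It contains $a$, it is symmetric about $\Pi$, and
$U\cap\Pi\subset\inte U$ because $0\in Q$.

\emph{An estimate.} Put $q_j(y)=\PP^y(\tau_{A_j}<\tau_E)$. This function is symmetric
and $>0$ on $U$. We claim that
\begin{equation}\label{ratio}
q_j(a)/q_j(b)\to+\infty.
\end{equation}
Let $ds$ be normalized surface measure on $\partial\beta_j$, and put
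$$
\kappa_j=r_j^{n-2}\int_{\Gamma_j}q_j\,ds,\qquad
\psi_j(y)=r_j^{n-2}\int_{\Gamma_j}\frac{|y-w_j|^2-r_j^2}{|y-\xi|^n}\,q_j(\xi)\,ds(\xi).
$$
Thus $\psi_j$ is the Poisson integral of $q_j1_{\Gamma_j}$ for the exterior of
$\beta_j$. The formula shows that $\psi_j(a)\ge2^{-n}\kappa_jG(a,w_j)$. It also shows
that $\psi_j(y)\le3^n\kappa_jG(y,w_j)$ if $y\notin\inte\beta_j$ has distance at least
$r_j/2$ from $\Gamma_j$.

A path from $b$ which reaches $A_j$ before $E$ first meets $Z_j$ in
$\Gamma_j\cup\Gamma_j'$. By symmetry, $q_j(b)\le2\psi_j(b)\le C\kappa_j$.

For the lower bound consider
$$F_j=Q\cup\beta_j'\cup(T_j\setminus\inte\beta_j)\cup\bigcup_{i\ne j}Z_i.$$
This set has distance at least $r_j/2$ from $\Gamma_j$, and
$E\subset F_j\cup(\beta_j\setminus\Gamma_j)$. By the strong Markov property,
\begin{align*}
q_j(a)&\ge\EE^a\bigl[(q_j1_{\Gamma_j})(X_{\tau_{\beta_j}});\ \tau_{\beta_j}<\tau_{F_j}\bigr]\\
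&\ge\psi_j(a)-3^n\kappa_j\,\EE^a\bigl[G(X_{\tau_{F_j}},w_j);\ \tau_{F_j}<\infty\bigr].
\end{align*}
The function $G(\cdot,w_j)$ is at most $2^{n-2}$ on $Q\cup\beta_j'$, at most
$r_j^{2-n}$ on $T_j\setminus\inte\beta_j$, and at most $3^{n-2}G(a,w_j)$ on $Z_i$ for
$i\ne j$. By \eqref{small} the last expectation is at most
$2^{n-2}+1+3^{n-2}\eta\,G(a,w_j)$. Hence
$$q_j(a)\ge\kappa_j\bigl(2^{-n-1}G(a,w_j)-C\bigr).$$
Since $G(a,w_j)\to+\infty$, this proves \eqref{ratio}.

\emph{A sequence of minimal points.} The bounded finely harmonic function
$h_j(y)=\PP^y(X_{\tau_E}\in D_j)>0$ is unchanged by sweeping on $A_j\cap U$. By (C)
there is $Y_j\in\Delta_1$ such that $K_{Y_j}$ and its sweeping on $A_j\cap U$ agree at
$b$. Their difference is positive and harmonic on the domain $\inte U\setminus A_j$, so
it vanishes there. By fine continuity the two functions agree on $U\setminus A_j$.
Harnack's inequality on $\partial A_j$ now gives $t_j>0$ such that
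$$t_jq_j\le K_{Y_j}\le Ct_jq_j\quad\text{on }U\setminus A_j.$$
Two things follow. First, $K(a,Y_j)$ is finite, and it tends to $+\infty$ by
\eqref{ratio}, because $K(b,\cdot)$ has a positive minimum. Secondly,
$K(y,Y_j)\le CK(y',Y_j)$ for $y\in U\setminus A_j$.

Pass to a subsequence converging to some $Y\in\overline U$. We claim that
$Y\in\Delta$. Each $y$ lies in at most one $A_j$, so \eqref{liminf} and fine
continuity give $K(y,Y)\le CK(y',Y)$ on $U$. If $Y$ were a point $z\in U$, then $K_Y$
would be infinite at $z$ and nowhere else. Hence $z=z'$, and so $z\in\inte U$. But the
$K_{Y_j}$ are harmonic on the domain $\inte U$. By Harnack's theorem and
\eqref{liminf}, so is $K_Y$. This contradiction proves the claim.

\emph{The function $h$.} Passing to a further subsequence and renumbering, we may
suppose that $Y_j\ne Y$ and $K(a,Y_j)\ge2^j$. Put $h=\sum_j2^{-j}K_{Y_j}$. This
function is invariant, and $\mu_h(\{Y\})=0$. Every open $W\ni Y$ contains all but
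finitely many $Y_j$, so $m_a(W)=+\infty$. If $v\in\cV_{1_{\{Y\}}}$, then $2v\ge h$ on
$W\cap U$ for some such $W$. By \eqref{locfin}, $v(a)=+\infty$.
\end{proof}

\end{document}
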